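\documentclass[11pt, letterpaper]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,amsthm}
\usepackage[vcentermath]{youngtab}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\One}{\mathbf{1}}

\begin{document}
\title{The irreducible unipotent modules of the finite general linear groups via counting eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews (2015) used tableaux to construct modules $D^\lambda$ for $\GL_n(\FF_q)$ over any field containing a nontrivial $p^\text{th}$ root of unity, where $q$ is a power of $p$. He deduced from a theorem of James (1984) that they are exactly the irreducible unipotent modules. We give a short proof of this result that uses neither James' theorem nor character theory. One formula for the action of an idempotent on flags shows that the $D^\lambda$ are irreducible and distinct. A count of eigenvectors, based on the RSK correspondence, shows that none are missing. It then follows formally that the $D^\lambda$ agree with the modules of James, and that over $\CC$ they afford the unipotent characters.
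\end{abstract}
\maketitle

For the symmetric group $S_n$, the tableau method of James \cite{James76,James78} produces irreducible modules as quotients of Specht modules. Once these quotients are known to be distinct, it is easy to see that there are no other irreducible modules: one compares their number with a number of conjugacy classes.

\bigbreak

The corresponding modules for $G=\GL_n(\FF_q)$ are the ``unipotent'' ones, the composition factors of the permutation module on complete flags. Here completeness is the hard part. The unipotent modules are only some of the irreducible modules, so counting classes does not suffice. In positive characteristic some of them are neither submodules nor quotients of the permutation module, so its Hecke algebra does not detect them all. James constructs irreducible modules $D_\lambda$ in \cite[Chapter~11]{James84}, and proves that the list is complete in \cite[16.4]{James84}, by way of his Kernel Intersection Theorem. A second route passes through the representation theory of the $q$-Schur algebra \cite{DJ,Takeuchi,BDK}.

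\bigbreak

In \cite{Andrews15}, Andrews fills Young diagrams with vectors to define a submodule $S^\lambda$ of a permutation module on flags, for each partition $\lambda$ of $n$. His main theorem says that the quotients $D^\lambda=S^\lambda/(S^\lambda\cap(S^\lambda)^\perp)$ are the irreducible unipotent modules, each occurring once, and that $D^\lambda\cong D_{\lambda'}$. Over $\CC$, he shows that $S^\lambda$ affords the unipotent character $\chi^\lambda$. His proof of irreducibility is a study of the intersections of certain unipotent and parabolic subgroups. Completeness is quoted from James, and the complex case uses multiplicities in generalized Gelfand--Graev characters from \cite{AT}.

\bigbreak

We prove all of these statements by looking at eigenvectors of one group, the group $U$ of upper unitriangular matrices. Each composition $\alpha$ of $n$ determines a linear character of $U$. We write down one eigenvector in $S^\lambda$ for each (reverse) semistandard tableau of content $\alpha$, and we find $f^\lambda$ copies of $S^\lambda$ as subquotients of the permutation module on complete flags. The identity
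\[
        \sum_{\lambda} f^\lambda K_{\lambda\alpha}=\frac{n!}{\alpha_1!\,\alpha_2!\cdots}
\]
says that these copies account for every eigenvector. Since a nonzero module always contains such an eigenvector, nothing is left over. The argument is the same over every field. Beyond basic facts about modules and partitions, it needs only the Bruhat decomposition and the RSK correspondence.

\bigbreak

Several of the ingredients are known. The idempotents we use are those of the degenerate Gelfand--Graev characters \cite{Zelevinsky}, and deriving a submodule theorem from them is James' method in \cite{James84}. Lemma~\ref{detect} is classical \cite{Gelfand}; see also \cite[9.11]{James84} and \cite[Theorem~3.1]{Szechtman}. The closest earlier work to Lemma~\ref{lowerbound} is James' lower bound for the dimension of his Specht modules \cite[Chapter~12]{James84} and Andrews' recent basis of $S^\lambda$ \cite{Andrews26}. That basis is also built from eigenvectors indexed by semistandard tableaux. Those vectors are defined recursively, and the proof starts from the complex character theory of $G$. Finally, closing a filtration by a Robinson--Schensted count is familiar from Murphy's basis of the Hecke algebra \cite{Murphy}, and the duality step in Theorem~\ref{main} is modeled on the case of $S_n$ \cite{James78}. Our contribution is a vector $y_t$ of small support that makes both Proposition~\ref{formula} and Lemma~\ref{lowerbound} direct computations, together with the count in Proposition~\ref{filtration}, which replaces the Kernel Intersection Theorem.

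\bigbreak

Section~\ref{preliminaries} fixes notation. Section~\ref{irreducible} shows that the $D^\lambda$ are irreducible and distinct, Section~\ref{complete} shows that they are all of the unipotent modules, and Section~\ref{complex} treats the complex numbers.

\section{Preliminaries}\label{preliminaries}

\subsection{Partitions and tableaux}

A \emph{composition} of $n$ is a sequence of positive integers with sum $n$. A weakly decreasing composition $\lambda$ is a \emph{partition}, written $\lambda\vdash n$. We draw Young diagrams with the longest row on top, and write $\lambda'$ for the conjugate of $\lambda$ and $\preceq$ for the dominance order. Recall that $\lambda\preceq\mu$ if and only if $\mu'\preceq\lambda'$.

\bigbreak

A composition $\alpha$ cuts $\{1,\dots,n\}$ into consecutive intervals of lengths $\alpha_1,\alpha_2,\dots$, which we call its \emph{blocks}. Let $I(\alpha)$ be the set of $i$ such that $i$ and $i+1$ lie in the same block. Every subset of $\{1,\dots,n-1\}$ has this form. A word $c=c_1\cdots c_n$ is \emph{$\alpha$-increasing} if $c_i<c_{i+1}$ for all $i\in I(\alpha)$. A word or a filling of a diagram has \emph{content} $\beta$ if each letter $k$ occurs $\beta_k$ times.

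\bigbreak

By a \emph{tableau} $t$ of shape $\lambda$ we mean any placement of $1,\dots,n$ in the boxes of $\lambda$. Its \emph{column word} $c(t)$ has as its $i$th letter the number of the column containing $i$, and has content $\lambda'$. The \emph{row-reading tableau} is the one whose $k$th row lists the $k$th block of $\lambda$ in increasing order.

\bigbreak

A filling of $\lambda$ by positive integers is \emph{reverse semistandard} if it decreases weakly along rows and strictly down columns. Let $K_{\lambda\alpha}$ be the number of these with content $\alpha$. Then $f^\lambda=K_{\lambda,(1^n)}$ is the number of standard tableaux of shape $\lambda$. The RSK correspondence \cite[Section~7.11]{Stanley} is a bijection between words of a given content and pairs consisting of a semistandard tableau of that content and a standard tableau of the same shape. Applied with the alphabet in reverse order, it gives
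\begin{equation}\label{rsk}
        \sum_{\lambda\vdash n} f^\lambda K_{\lambda\alpha}=\frac{n!}{\alpha_1!\,\alpha_2!\cdots}.
\end{equation}

\subsection{The finite general linear groups}

Let $q$ be a power of the prime $p$, and let $G=\GL_n(\FF_q)$. Write $B$ and $U$ for the upper triangular and upper unitriangular subgroups. Let $v_1,\dots,v_n$ be the standard basis of $\FF_q^n$, and put $V_j=\spn\{v_1,\dots,v_j\}$.

\bigbreak

A \emph{flag} $F$ of type $\beta=(\beta_1,\dots,\beta_s)$ is a chain of subspaces $\FF_q^n=F_1\supset\dots\supset F_{s+1}=0$ with $\dim F_k/F_{k+1}=\beta_k$. A word $c$ of content $\beta$ gives a \emph{coordinate flag} $F^c$ of type $\beta$, with $F^c_k=\spn\{v_i\mid c_i\geq k\}$. Define
\begin{align*}
        P_c&=\{g\in G\mid g_{ij}=0\text{ whenever }c_i<c_j\}\quad\text{and}\\
        U_c&=\{g\in G\mid (g-1)_{ij}=0\text{ unless }c_i<c_j\}.
\end{align*}
The group $P_c$ is the stabilizer of $F^c$. As $U_c\cap P_c=\{1\}$, the flags $uF^c$ with $u\in U_c$ are distinct. Counting matrix entries shows that $|U|=|U\cap U_c|\,|U\cap P_c|$, so
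\begin{equation}\label{factor}
        U=(U\cap U_c)(U\cap P_c)\quad\text{and}\quad UF^c=(U\cap U_c)F^c.
\end{equation}

By the Bruhat decomposition, every $U$-orbit of flags contains a coordinate flag. The numbers $\dim(F_k\cap V_j)$ are constant on $U$-orbits. For $F=F^c$ they equal $|\{i\leq j\mid c_i\geq k\}|$, and so determine $c$. Hence each orbit contains exactly one coordinate flag, and these numbers separate the orbits.

\bigbreak

Throughout, $\KK$ is a field containing a nontrivial $p^\text{th}$ root of unity, so $p\neq0$ in $\KK$. We fix a nontrivial homomorphism $\theta:\FF_q^+\to\KK^\times$. All modules are finite-dimensional $\KK G$-modules. Let $M(\beta)$ be the permutation module on flags of type $\beta$, and let $[\cdot,\cdot]$ be the $G$-invariant bilinear form on it for which the flags are orthonormal. Put
\[
        M=\KK[G/B]=\Ind_B^G(\One)\cong M(1^n).
\]
An irreducible module is \emph{unipotent} when it occurs as a composition factor of $M$. Since $B$ fixes a flag of each type, every $M(\beta)$ is a quotient of $M$. Note also that inducing the trivial module from a parabolic subgroup with block sizes $\mu_1,\mu_2,\dots$ gives $M(\beta)$ for some rearrangement $\beta$ of $\mu$.

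\bigbreak

For a composition $\alpha$ of $n$, define a linear character of $U$ and an idempotent of $\KK G$ by
\[
        \psi_\alpha(u)=\theta\Bigl(\sum_{i\in I(\alpha)}u_{i,i+1}\Bigr)\quad\text{and}\quad
        E_\alpha=\frac1{|U|}\sum_{u\in U}\psi_\alpha(u)^{-1}u.
\]
We have $E_\alpha u=uE_\alpha=\psi_\alpha(u)E_\alpha$ for $u\in U$, and $E_\alpha X$ is the $\psi_\alpha$-eigenspace of a module $X$. As $E_\alpha$ is idempotent, $\dim E_\alpha X$ is additive on short exact sequences.

\section{The modules $S^\lambda$ and $D^\lambda$}\label{irreducible}

We begin with the definitions of \cite{Andrews15}.

\begin{definition}
An \emph{$\FF_q^n$-tableau} $T$ of shape $\lambda\vdash n$ is a placement of a basis of $\FF_q^n$ in the boxes of $\lambda$. It determines the following.
\begin{enumerate}
\item The flag $m_T$ of type $\lambda'$ whose $k$th term is spanned by the entries in columns $k,k+1,\dots$.
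\item The group $U(T)$ of all $u\in G$ such that, for each entry $v$, the vector $uv-v$ is a combination of entries in columns strictly to the left of $v$.
\item The linear character $\psi_T(u)=\theta\bigl(\sum(\text{coefficient of $v$ in $uv'$})\bigr)$ of $U(T)$, where the sum is over pairs of entries with $v$ immediately to the left of $v'$.
\end{enumerate}
Put $M^\lambda=M(\lambda')$, and let $S^\lambda\subseteq M^\lambda$ be the span of the vectors
\[
        e_T=\sum_{u\in U(T)}\psi_T(u)^{-1}u\,m_T.
\]
Finally, put $D^\lambda=S^\lambda/(S^\lambda\cap(S^\lambda)^\perp)$.
\end{definition}

\begin{remark}
In \cite{Andrews15}, $m_T$ is the formal sum of the $\FF_q^n$-tableaux $gT$, with $g$ running over the stabilizer $P(T)$ of the flag above. Identifying this sum with the flag changes neither the module nor the bilinear form.
\end{remark}

Since $ge_T=e_{gT}$, the space $S^\lambda$ is a submodule and is generated by any one $e_T$. We regard a tableau $t$ as an $\FF_q^n$-tableau by reading $i$ as $v_i$. Then $m_t=F^{c(t)}$ and $U(t)=U_{c(t)}$. We shorten the sum defining $e_t$ by setting
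\begin{align*}
        H(t)&=\{u\in G\mid (u-1)_{ij}=0\text{ unless $i$ is strictly left of and weakly above $j$ in $t$}\}\quad\text{and}\\
        y_t&=\sum_{u\in H(t)}\psi_t(u)^{-1}u\,m_t.
\end{align*}
Here $H(t)$ is a subgroup of $U(t)$, and $wy_t=y_{wt}$ for every permutation matrix $w$.

\begin{example}
If $\lambda=(2,1)$, then a flag of type $\lambda'$ is a line in $\FF_q^3$. For $t=\young(12,3)$ we have
\[
        e_t=\sum_{a,b\in\FF_q}\theta(-a)\langle v_2+av_1+bv_3\rangle\quad\text{and}\quad
        y_t=\sum_{a\in\FF_q}\theta(-a)\langle v_2+av_1\rangle.
\]
\end{example}

\begin{lem}\label{basis}
The vectors $E_\alpha F^c$, with $c$ an $\alpha$-increasing word of content $\beta$, form a basis of $E_\alpha M(\beta)$. For such $c$ we have
\[
        E_\alpha F^c=\frac1{|U\cap U_c|}\sum_{u\in U\cap U_c}\psi_\alpha(u)^{-1}uF^c,
\]
and for all other $c$ we have $E_\alpha F^c=0$.
\end{lem}

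\begin{proof}
Every flag is $uF^c$ for some $u\in U$, so the vectors $E_\alpha F^c$ span $E_\alpha M(\beta)$. They are supported on different orbits. By \eqref{factor}, $E_\alpha F^c$ is given by the displayed formula if $\psi_\alpha$ is trivial on $U\cap P_c$, and is zero otherwise. The $(i,i+1)$ entry of an element of $U\cap P_c$ is zero if $c_i<c_{i+1}$ and is arbitrary if not. Thus $\psi_\alpha$ is trivial on $U\cap P_c$ exactly when $c$ is $\alpha$-increasing.
\end{proof}

\begin{lem}\label{dominance}
Let $\lambda,\mu\vdash n$, and let $\beta$ be a rearrangement of $\mu'$. If $E_\lambda M(\beta)\neq0$, then $\lambda\preceq\mu$. Moreover, $E_\lambda M^\lambda$ is spanned by $E_\lambda m_t$, where $t$ is the row-reading tableau of shape $\lambda$.
\end{lem}

\begin{proof}
Let $c$ be a $\lambda$-increasing word of content $\beta$. No letter repeats within a block, so any $k$ letters together occupy at most $\sum_i\min(\lambda_i,k)=\lambda_1'+\dots+\lambda_k'$ positions. Taking the $k$ most frequent letters gives $\mu'\preceq\lambda'$, that is, $\lambda\preceq\mu$. If $\beta=\lambda'$, then the letters $1,\dots,k$ attain this bound for every $k$. The $i$th block must then read $1,2,\dots,\lambda_i$, so $c=c(t)$. Both claims now follow from Lemma~\ref{basis}.
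\end{proof}

\begin{prop}\label{formula}
Let $t$ be the row-reading tableau of shape $\lambda$, and put $y=y_t$. Then $y$ generates $S^\lambda$, we have $E_\lambda y=y$, and there is a generator $z$ of $S^\lambda$ such that
\begin{equation}\label{rankone}
        E_\lambda x=[x,z]\,y\quad\text{for all }x\in M^\lambda.
\end{equation}
In particular, $y_s\in S^\lambda$ for every tableau $s$ of shape $\lambda$.
\end{prop}

\begin{proof}
Write $H=H(t)$. If $i$ is strictly left of $j$ in $t$, then $i$ is weakly above $j$ exactly when $i<j$. Hence $H=U\cap U(t)$, and on this group $\psi_t$ and $\psi_\lambda$ are given by the same formula. By Lemma~\ref{basis}, $y=|H|E_\lambda m_t$, so $E_\lambda y=y$. By Lemma~\ref{dominance}, $y$ spans $E_\lambda M^\lambda$. As $[y,m_t]=1$, we get
\[
        E_\lambda x=[E_\lambda x,m_t]\,y=[x,z]\,y,\quad\text{where}\quad z=\frac1{|U|}\sum_{u\in U}\psi_\lambda(u)\,u\,m_t.
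\]
The matrix $d=\mathrm{diag}(1,-1,1,\dots)$ fixes $m_t$ and normalizes $U$ and $H$, and conjugation by $d$ inverts $\psi_\lambda$. Therefore
\[
        z=dE_\lambda m_t=\frac1{|H|}\,dy=\frac1{|H|}\sum_{u\in H}\psi_t(u)\,u\,m_t.
\]
In particular, $y$ and $z$ generate the same module. The last expression for $z$ gives $[e_t,z]=1$, so $E_\lambda e_t=y$. On the other hand, $\sum_{u\in U(t)}\psi_t(u)^{-1}uy=|H|e_t$. Thus $y$ and $e_t$ also generate the same module, namely $S^\lambda$. Each $y_s$ is a translate of $y$.
\end{proof}

\begin{cor}\label{simple}
Let $\lambda,\mu\vdash n$.
\begin{enumerate}
\item Every submodule of $M^\lambda$ contains $S^\lambda$ or is contained in $(S^\lambda)^\perp$.
\item The module $S^\lambda$ has a unique maximal submodule, namely $S^\lambda\cap(S^\lambda)^\perp$. The quotient $D^\lambda$ is irreducible and self-dual. If $|G|\neq0$ in $\KK$, then $S^\lambda=D^\lambda$.
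\item The module $D^\lambda$ occurs exactly once as a composition factor of $M^\lambda$. If it occurs in $M(\beta)$, where $\beta$ is a rearrangement of $\mu'$, then $\lambda\preceq\mu$.
\item The modules $D^\lambda$ are pairwise nonisomorphic.
\end{enumerate}
\end{cor}

\begin{proof}
Let $X$ be a submodule of $M^\lambda$. Since $z$ generates $S^\lambda$, \eqref{rankone} shows that $E_\lambda X=0$ if and only if $X\subseteq(S^\lambda)^\perp$. If $E_\lambda X\neq0$, then $y\in X$, so $S^\lambda\subseteq X$. This proves (1).

\bigbreak

As $E_\lambda y=y$, the submodule $S^\lambda\cap(S^\lambda)^\perp$ is proper in $S^\lambda$, and by (1) it contains every proper submodule. The form induces a nondegenerate invariant form on $D^\lambda$, which is therefore self-dual. The last claim of (2) follows from Maschke's theorem.

\bigbreak

Since $E_\lambda$ kills $(S^\lambda)^\perp$, we have $\dim E_\lambda D^\lambda=1=\dim E_\lambda M^\lambda$. Additivity and Lemma~\ref{dominance} now give (3). If $D^\lambda\cong D^\mu$, then (3) gives $\lambda\preceq\mu\preceq\lambda$, which proves (4).
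\end{proof}

\section{The irreducible unipotent modules of $\GL_n(\FF_q)$}\label{complete}

It remains to show that $M$ has no other composition factors. The first lemma says that the idempotents $E_\alpha$ detect every module.

\begin{lem}\label{detect}
If $X$ is a nonzero module, then $E_\alpha X\neq0$ for some composition $\alpha$ of $n$.
\end{lem}

\begin{proof}
Let $Y_k$ be the subgroup of $U$ fixing $v_1,\dots,v_k$, so that $Y_n=\{1\}$ and $Y_1=U$. We show by descending induction on $k$ that, for some $I\subseteq\{k,\dots,n-1\}$, the character $u\mapsto\theta(\sum_{i\in I}u_{i,i+1})$ of $Y_k$ has a nonzero eigenspace $X_k$ in $X$. This is clear for $k=n$, and the case $k=1$ is the lemma.

\bigbreak

Suppose that the claim holds for some $k>1$, and consider the matrices
\[
        \begin{pmatrix}g&a&0\\0&1&0\\0&0&1_{n-k}\end{pmatrix}\quad\text{with }g\in\GL_{k-1}(\FF_q)\text{ and }a\in\FF_q^{k-1}.
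\]
Conjugation by such a matrix preserves $Y_k$ and does not change rows $k,\dots,n$ of its elements. Hence these matrices preserve $X_k$. Those with $g=1$ form an elementary abelian $p$-group $A$, which has an eigenvector in $X_k$. Its character is $a\mapsto\theta(\xi a)$ for some row vector $\xi$. Applying $g$ to the eigenvector replaces $\xi$ by $\xi g^{-1}$, so we may assume that $\xi=0$ or $\xi=(0,\dots,0,1)$. As $Y_{k-1}=AY_k$, the claim holds for $k-1$, with the set $I$ or $I\cup\{k-1\}$ respectively.
\end{proof}

Next we produce eigenvectors in $S^\lambda$. Let $\tau$ be a reverse semistandard filling of shape $\lambda$ and content $\alpha$. For each $k$, the boxes in which $\tau$ has the entry $k$ lie in different columns. Write the $k$th block of $\alpha$ in these boxes, increasing from left to right, and call the resulting tableau $t(\tau)$.

\begin{example}
For $\lambda=(4,3,1)$ and $\alpha=(3,3,2)$, the filling
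\[
        \tau=\young(3321,221,1)\quad\text{gives}\quad t=t(\tau)=\young(7863,452,1).
\]
The column word is $c(t)=134\,123\,12$. The off-diagonal entries allowed in $H(t)\cap U$ are $(4,5)$ and $(7,8)$.
\end{example}

\begin{lem}\label{lowerbound}
The vectors $E_\alpha y_{t(\tau)}$, for $\tau$ reverse semistandard of shape $\lambda$ and content $\alpha$, are linearly independent. In particular, $\dim E_\alpha S^\lambda\geq K_{\lambda\alpha}$.
\end{lem}

\begin{proof}
Let $t=t(\tau)$, $c=c(t)$, and $F=m_t=F^c$. The word $c$ is $\alpha$-increasing. It records which entries occur in each column of $\tau$, and so determines $\tau$. Thus different $\tau$ give different members $E_\alpha F^c$ of the basis in Lemma~\ref{basis}. Define the \emph{height} of a flag $F'$ to be $\sum_{j,k}\dim(F'_k\cap V_j)$; it is constant on $U$-orbits. By triangularity, it is enough to show that
\begin{equation}\label{leading}
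        E_\alpha y_t=|H(t)\cap U|\,E_\alpha F^c+\bigl(\text{a combination of $E_\alpha F^{b}$ with $F^{b}$ of smaller height than $F^c$}\bigr).
\end{equation}
We examine the terms $\psi_t(u)^{-1}E_\alpha uF$ of $E_\alpha y_t$, where $u\in H(t)$.

\bigbreak

First let $u\in U$, and suppose that $u_{ij}\neq0$ with $i\neq j$. As $i<j$, the entry of $\tau$ in the box of $i$ is at most its entry in the box of $j$. But $i$ is left of and weakly above $j$, and $\tau$ is reverse semistandard. Hence the two entries are equal, and the two boxes lie in the same row. So $i$ and $j$ lie in the same block and the same row, and for such a pair $i$ is immediately left of $j$ exactly when $j=i+1$. It follows that $\psi_t(u)=\psi_\alpha(u)$, and the term equals $E_\alpha F$.

\bigbreak

Now let $u\notin U$. The subspace $L_k=\spn\{v_i\mid c_i<k\}$ is a complement to $F_k$ and is stable under $u$. Thus $uF_k\cap L_k=0$, and
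\[
        \dim(uF_k\cap V_j)\leq j-\dim(L_k\cap V_j)=\dim(F_k\cap V_j).
\]
If equality held for all $j$ and $k$, then $uF$ would lie in $UF=(U\cap U_c)F$. Distinct elements of $U_c$ carry $F$ to distinct flags, so this would force $u\in U$. Hence $uF$ has smaller height than $F$, which proves \eqref{leading}. The last claim holds because $y_t\in S^\lambda$ by Proposition~\ref{formula}.
\end{proof}

List the partitions of $n$ as $\lambda^1,\dots,\lambda^r$ in decreasing lexicographic order. If $j<i$, then $\lambda^j\not\preceq\lambda^i$, so Lemma~\ref{dominance} gives
\begin{equation}\label{kills}
        E_{\lambda^j}M^{\lambda^i}=0\quad\text{for }j<i.
\end{equation}
Let $J_i$ be the submodule of $M$ generated by $E_{\lambda^1}M,\dots,E_{\lambda^i}M$, and put $J_0=0$.

\begin{prop}\label{filtration}
We have $J_r=M$, and $J_i/J_{i-1}$ is isomorphic to a direct sum of $f^{\lambda^i}$ copies of $S^{\lambda^i}$.
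\end{prop}

\begin{proof}
Fix $i$, write $\lambda=\lambda^i$ and $f=f^\lambda$, and let $y$ and $z$ be as in Proposition~\ref{formula}. We first construct a surjection $J_i/J_{i-1}\to(S^\lambda)^{\oplus f}$. By Lemma~\ref{lowerbound} with $\alpha=(1^n)$, there are linearly independent $U$-fixed vectors $z_1,\dots,z_f\in S^\lambda$. Choose $x_1,\dots,x_f\in M^\lambda$ with $[x_a,z_b]=\delta_{ab}$. Averaging over $U$, we may assume that the $x_a$ are fixed by $U$. They are then fixed by $B$, because a diagonal matrix normalizes $U$ and fixes the coordinate flags, and so preserves each $U$-orbit. We obtain a homomorphism
\[
        \Phi:M\to(M^\lambda)^{\oplus f},\qquad gB\mapsto(gx_1,\dots,gx_f).
\]
By \eqref{kills}, $\Phi(J_{i-1})=0$. By \eqref{rankone},
\[
        \Phi(E_\lambda gB)=\bigl([x_1,g^{-1}z]\,y,\ \dots,\ [x_f,g^{-1}z]\,y\bigr).
\]
The vectors $g^{-1}z$ span $S^\lambda$, which contains $z_1,\dots,z_f$. Therefore $\Phi(E_\lambda M)=(\KK y)^{\oplus f}$, and $\Phi(J_i)=(S^\lambda)^{\oplus f}$, as required.

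\bigbreak

Now let $\alpha$ be any composition of $n$. By Lemma~\ref{basis}, $\dim E_\alpha M$ is the number of $\alpha$-increasing permutations of $1,\dots,n$. Using the surjections above, Lemma~\ref{lowerbound}, and \eqref{rsk}, we find that
\[
        \frac{n!}{\alpha_1!\,\alpha_2!\cdots}=\dim E_\alpha M
        \geq\sum_{\lambda\vdash n}f^\lambda\dim E_\alpha S^\lambda
        \geq\sum_{\lambda\vdash n}f^\lambda K_{\lambda\alpha}
        =\frac{n!}{\alpha_1!\,\alpha_2!\cdots}.
\]
Equality holds throughout. Hence every $E_\alpha$ kills $M/J_r$ and the kernel of each surjection. These modules are zero by Lemma~\ref{detect}.
\end{proof}

\begin{thm}\label{main}
Over any field $\KK$ containing a nontrivial $p^\text{th}$ root of unity, the modules $D^\lambda$ with $\lambda\vdash n$ form a complete set of pairwise nonisomorphic irreducible unipotent modules of $\GL_n(\FF_q)$.
\end{thm}

\begin{proof}
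By Corollary~\ref{simple}, the $D^\lambda$ are irreducible and pairwise nonisomorphic. They are unipotent because $M^\lambda$ is a quotient of $M$. By Proposition~\ref{filtration}, it remains to show that every composition factor of $S^{\lambda^i}$ has the form $D^\mu$. We use descending induction on $i$.

\bigbreak

Write $\lambda=\lambda^i$. The module $Q=M^\lambda/S^\lambda$ is a quotient of $M$. It is killed by $E_{\lambda^j}$ for all $j\leq i$, by \eqref{kills} and \eqref{rankone}, so it is a quotient of $M/J_i$. By Proposition~\ref{filtration} and the inductive hypothesis, every composition factor of $Q$ has the form $D^\mu$. (When $i=r$ we have $Q=0$, which starts the induction.) The $D^\mu$ are self-dual, so the same is true of $Q^*\cong(S^\lambda)^\perp$. The composition factors of $S^\lambda$ are $D^\lambda$ and those of $S^\lambda\cap(S^\lambda)^\perp$, so the proof is complete.
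\end{proof}

The labeling of the unipotent modules is forced by a very weak condition.

\begin{cor}\label{unique}
Let $L^\lambda$, for $\lambda\vdash n$, be pairwise nonisomorphic irreducible modules. Suppose that each $L^\lambda$ is a composition factor of $M(\beta)$ for some rearrangement $\beta$ of $\lambda'$. Then $L^\lambda\cong D^\lambda$ for all $\lambda$.
\end{cor}

\begin{proof}
By Theorem~\ref{main} and Corollary~\ref{simple}(3), we have $L^\lambda\cong D^{\sigma(\lambda)}$ for some $\sigma(\lambda)\preceq\lambda$. The map $\sigma$ is injective, and an injective map of a finite poset to itself with $\sigma(\lambda)\preceq\lambda$ for all $\lambda$ is the identity.
\end{proof}

To compare with James' irreducible modules $D_\mu$, we need only two of their first properties: they are pairwise nonisomorphic, and $D_\mu$ is a composition factor of the permutation module on the cosets of the parabolic subgroup with block sizes $\mu$ \cite[11.12, 11.13]{James84}. These facts precede the Kernel Intersection Theorem in his book. Taking $L^\lambda=D_{\lambda'}$ in Corollary~\ref{unique} gives the following.

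\begin{cor}
For every $\lambda\vdash n$, the modules $D^\lambda$ and $D_{\lambda'}$ are isomorphic.
\end{cor}

\section{The unipotent modules over the complex numbers}\label{complex}

Now let $\KK=\CC$, and let $\chi^\lambda$ be the unipotent characters in the labeling of Green and Macdonald \cite{Green}, \cite[Chapter~IV]{Macdonald}. All that we use about this labeling is that the $\chi^\lambda$ are distinct irreducible characters, and that $\chi^\lambda$ is a constituent of the permutation character on the cosets of the parabolic subgroup with block sizes $\lambda'$.

\begin{thm}\label{character}
The $\CC G$-module $S^\lambda$ is irreducible, and its character is $\chi^\lambda$.
\end{thm}

\begin{proof}
By Corollary~\ref{simple}(2), $S^\lambda=D^\lambda$. Apply Corollary~\ref{unique} to modules $L^\lambda$ affording the $\chi^\lambda$.
\end{proof}

\begin{remark}
The equalities in the proof of Proposition~\ref{filtration} show that $\dim E_\alpha S^\lambda=K_{\lambda\alpha}$ over every $\KK$. Over $\CC$, this recovers Zelevinsky's formula \cite{Zelevinsky} for the multiplicity of $\chi^\lambda$ in a degenerate Gelfand--Graev character.
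\end{remark}

We also recover the generator in the group algebra given in \cite{Andrews15}.

\begin{cor}
Let $T$ be an $\FF_q^n$-tableau of shape $\lambda$, and let $P(T)$ be the stabilizer of $m_T$. The left ideal of $\CC G$ generated by
\[
        e=\sum_{u\in U(T)}\ \sum_{g\in P(T)}\psi_T(u)^{-1}ug
\]
is irreducible with character $\chi^\lambda$.
\end{cor}

\begin{proof}
The map $hm_T\mapsto h\sum_{g\in P(T)}g$, for $h\in G$, embeds $M^\lambda$ in $\CC G$ and sends $e_T$ to $e$. Hence $\CC Ge\cong S^\lambda$, and Theorem~\ref{character} applies.
\end{proof}

\end{document}
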